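# Second-order rigidity and jamming of spherical codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn, Jiao, Kumar and Torquato asked whether every jammed spherical code that spans its ambient space is infinitesimally jammed. We settle this question with a second-order stress test. The answer is yes on the 2-sphere, but no in general: we exhibit a counterexample with 2048 points in $\mathbb R^{19}$.

We also show that kissing configurations can have the local deformation space of any system of integer polynomial equations. As a consequence, deciding whether a spherical code is jammed is $\forall\mathbb R$-hard, and in particular coNP-hard.

## 1. Introduction

In [3] Cohn, Jiao, Kumar and Torquato undertook a systematic study of *jammed* spherical codes, that is, packings of equal caps that can only be moved by rotating the sphere. Their certificate is *infinitesimal jamming*, a sufficient condition that can be checked by linear programming. Recent verifications, such as [15], still proceed this way.

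For ball packings in a flat torus this condition is also necessary [4]. On a sphere it fails for an equilateral triangle on the equator of $S^2$, but that code lies in a hyperplane. The following was left open in [3, Section 2], where the lack of an efficient test for jamming is also noted.

**Question 1.1.** Is every jammed spherical code that spans its ambient space infinitesimally jammed?

Adrian-Himmelmann, Winter and Zhang [1] met the same gap for polytopes. They adapted the stress test of Connelly and Whiteley [5], in which each equilibrium stress defines a quadratic form on the first-order flexes. From these forms they deduced that the regular dodecahedron is rigid although it is first-order flexible. We carry this approach over to codes. Here the constraints are inequalities, so the signs of the forms matter, and the test can both prove and disprove jamming.

### 1.1. Theoretical results

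Section 3 provides the stress test. In Section 4 we prove that for spanning codes on $S^2$
$$\text{jammed}\iff\text{infinitesimally jammed}$$
(Theorem 4.1). It follows that every local optimum of the Tammes problem with an acute minimal angle contains a jammed subcode with $k$ points and at least $2k-2$ contacts (Corollary 4.7). This count goes back to Danzer [7], and Tarnai and Gáspár [16] used it as a working hypothesis to improve packings. A main ingredient is the stress-flex identity, conjectured in [6] and proved by Pachyli, Prosanov and Winter [13]; see also [17].

### 1.2. Constructive results

In Section 5 we answer Question 1.1 in the negative (Theorem 5.1). The counterexample consists of eight copies of the Nordstrom–Robinson code, placed over the vertices of a cube. The verification needs no computer.

### 1.3. Complexity results

In Section 6 we prove a universality theorem for kissing configurations (Theorem 6.1). Unless $\mathrm P=\mathrm{NP}$, it rules out every polynomial-time test for jamming that works in all dimensions (Corollary 6.5).

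*Roadmap.* Sections 4, 5 and 6 rely on Sections 2 and 3, but not on each other. Appendix A is used only in Section 6.

## 2. Basic notions

### 2.1. Codes and motions

A *code* is a tuple $X=(x_1,\dots,x_N)$ of $N\ge2$ distinct points on $S^{n-1}$. We write $\theta$ for its minimal angle and $c=\cos\theta$. A pair $ij$ with $\langle x_i,x_j\rangle=c$ is a *contact*, and $E$ is the set of contacts. A code with $c=1/2$ is a *kissing configuration*. In examples we rescale the sphere when convenient.

A tuple of $N$ unit vectors is *feasible* if its pairwise inner products are at most $c$. A *motion* is a continuous path of feasible tuples starting at $X$. It *opens* a contact if the corresponding inner product is less than $c$ for all small positive times.

The code is *jammed* if all feasible tuples near $X$ are rotations of $X$. It is *locally optimal* if no nearby tuple has a larger minimal angle.

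### 2.2. First-order theory

A family $y=(y_i)$ of vectors is *tangent* if $\langle x_i,y_i\rangle=0$ for all $i$. It is a *first-order motion* if in addition
$$r_{ij}(y):=\langle x_i,y_j\rangle+\langle y_i,x_j\rangle\le0\quad\text{for all }ij\in E.$$
It is *trivial* if $y_i=Ax_i$ for a skew-symmetric matrix $A$, and a *first-order flex* otherwise. A code without first-order flexes is *infinitesimally jammed*.

A *stress* is a map $\omega\colon E\to\mathbb R_{\ge0}$ such that $\sum_j\omega_{ij}x_j$ is parallel to $x_i$ for every $i$. Equivalently,
$$\sum_j\omega_{ij}(x_j-cx_i)=0.\tag{2.1}$$
This says precisely that $\sum_{ij\in E}\omega_{ij}r_{ij}(y)=0$ for all tangent $y$. Hence a first-order motion satisfies $r_{ij}(y)=0$ on the support of every stress.

## 3. Second-order theory

For a stress $\omega$ and any family $y$ of vectors, set
$$q_{ij}(y)=2\langle y_i,y_j\rangle-c\|y_i\|^2-c\|y_j\|^2,\qquad Q_\omega(y)=\sum_{ij\in E}\omega_{ij}q_{ij}(y).$$
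By (2.1), $Q_\omega$ is unchanged if we replace $y_i$ by $y_i+Ax_i$, for any matrix $A$. We say that $\omega$ *blocks* $y$ if $Q_\omega(y)>0$.

The following is the form that [1, Section 4.2] and [5] take for codes.

**Theorem 3.1** (Stress test).

(i) *If every first-order flex is blocked by a stress, then $X$ is jammed.*

(ii) *If a first-order motion $y$ has $Q_\omega(y)<0$ for all stresses $\omega\neq0$, then some motion opens all contacts.*

*Proof.* (i) Suppose that $X^k\to X$ are feasible and not rotations of $X$. Rotate each $X^k$ so that it is as close to $X$ as possible. Then $X^k-X$ is orthogonal to the trivial first-order motions. A subsequence of the normalized differences therefore converges to a first-order flex $y$. For every stress,
$$Q_\omega(X^k-X)=Q_\omega(X^k)=2\sum_{ij\in E}\omega_{ij}\big(\langle x^k_i,x^k_j\rangle-c\big)\le0.$$
So $y$ is not blocked.

(ii) By Farkas' lemma for strict inequalities, there is a tangent $w$ with $r_{ij}(w)+q_{ij}(y)<0$ on $E$. Let $x_i(t)$ be the normalization of $x_i+ty_i+\frac12t^2w_i$. For $ij\in E$ and small $t>0$,
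$$\langle x_i(t),x_j(t)\rangle=c+t\,r_{ij}(y)+\tfrac12t^2\big(r_{ij}(w)+q_{ij}(y)\big)+O(t^3)<c.\qquad\square$$

Part (i) includes the fact that infinitesimal jamming implies jamming. We also need a relative version of this fact.

**Lemma 3.2.** *Let $\mathcal M\subseteq(S^{n-1})^N$ be a smooth submanifold through $X$ on which all pairs in $E'\subseteq E$ have inner product $c$. Suppose that every tangent $y$ with $r_{ij}(y)\le0$ on $E'$ lies in $T_X\mathcal M$. Then all feasible tuples near $X$ lie in $\mathcal M$.*

*Proof.* Otherwise take feasible $X^k\to X$ outside $\mathcal M$, and nearest points $P^k\in\mathcal M$. A limit of the normalized differences $X^k-P^k$ is tangent, satisfies the inequalities on $E'$, and is a unit vector orthogonal to $T_X\mathcal M$. This is a contradiction. $\square$

## 4. Jamming on the 2-sphere

**Theorem 4.1.** *A jammed code on $S^2$ that spans $\mathbb R^3$ is infinitesimally jammed.*

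We use the stress test to cut a hypothetical flex down to a hemisphere, where it can be turned into a motion.

### 4.1. Flexes in a hemisphere

Call a code *tight* if $c>0$, every point has a contact, and no motion opens a contact. A jammed code on $S^2$ with $c>0$ is tight.

**Lemma 4.2.** *If $X$ is tight and $0\ne a\perp x_i$, then $\langle a,x_j\rangle>0$ for some contact $ij$.*

*Proof.* Otherwise, moving $x_i$ along the great circle in direction $a$ opens all of its contacts, because $c>0$. $\square$

**Lemma 4.3.** *Let $X$ be tight, let $e$ be a unit vector, and set $h_i=\langle e,x_i\rangle$. Let $y$ be a first-order motion. Suppose that $y_i\ne0$ implies $h_i>0$ and $h_j\ge0$ for all contacts $ij$. Then $y=0$.*

*Proof.* Set $a_i=y_i/h_i$ if $y_i\neq0$, and $a_i=0$ otherwise. Let $R_v$ denote the reflection in $v^\perp$. Using $a_i\perp x_i$, we compute
$$x_i(t):=R_{e+ta_i}R_e\,x_i=x_i+2th_ia_i-\frac{2t^2h_i\|a_i\|^2}{\|e+ta_i\|^2}\,(e+ta_i).$$
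Consider a contact $ij$ with $y_i\ne0$.

- If $a_i=a_j$, both points move by the same rotation.
- If $h_j=0$, their inner product is $c+2t(1+O(t^2))\,r_{ij}(y)\le c$.
- In the remaining case their inner product is
$$c+2t\,r_{ij}(y)-2t^2h_ih_j\|a_i-a_j\|^2+O(t^3),$$
so the contact opens.

Thus $x_i(t)$ is a motion for small $t$. If $y_i\ne0$, Lemma 4.2 gives a contact with $\langle y_i,x_j\rangle>0$. Then $a_j\ne a_i$, since $a_j\perp x_j$. Also $y_j\ne0$, since $r_{ij}(y)\le0$, and hence $h_j>0$. So this contact opens, contradicting tightness. $\square$

### 4.2. Stresses and polyhedra

Let $K\subset\mathbb R^3$ be a 3-dimensional convex polytope with unit facet normals $x_a$. For adjacent facets let $\ell_{ab}$ be the length of their common edge, and $\theta_{ab}$ the angle between their normals. Define a symmetric matrix by
$$M_{ab}=\frac{\ell_{ab}}{\sin\theta_{ab}},\qquad M_{aa}=-\sum_b\ell_{ab}\cot\theta_{ab},$$
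with zero entries for non-adjacent facets. By Lovász [11] and Izmestiev [9], *$M$ has exactly one positive eigenvalue, and its kernel consists of the vectors $(\langle v,x_a\rangle)_a$ with $v\in\mathbb R^3$.*

The next lemma is a 3-dimensional case of the results in [6, 13, 17]. We include its short proof.

**Lemma 4.4.** *Let $y_a\perp x_a$, and let $\langle x_a,y_b\rangle+\langle y_a,x_b\rangle=0$ for adjacent facets. Then $\sum_{a,b}M_{ab}\langle y_a,y_b\rangle\le0$. Equality implies $y_a=Ax_a$ with $A$ skew-symmetric.*

*Proof.* Let $\alpha_a$ be the facet areas and $m_{ab}$ the edge midpoints. The divergence theorem in facet $a$ gives
$$\alpha_ay_a=\sum_{b\ne a}M_{ab}\langle y_a,x_b\rangle\,m_{ab}.$$
Summing over $a$ yields $\sum_a\alpha_ay_a=0$.

The vector $h$ of support numbers satisfies $Mh=2\alpha$ and $h^\top Mh=6\operatorname{vol}K>0$. So each coordinate of $y$ is $M$-orthogonal to a vector on which $M$ is positive. The inequality follows from the signature of $M$, and equality forces $y_a=Ax_a$ for some matrix $A$.

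In that case $(A+A^\top)x_a$ is orthogonal to $x_a$ and to all adjacent normals. These span $\mathbb R^3$, so $A+A^\top=0$. $\square$

By the triangle inequality, the contact arcs of a code on $S^2$ do not cross and have no code points in their interiors. For a stress $\omega$, let $\Gamma$ be the union of the arcs in its support. The components of $S^2\setminus\Gamma$ are its *faces*.

**Proposition 4.5.** *Let $X$ be a code on $S^2$ with $c>0$, and let $\omega\ne0$ be a stress. Then each face is an intersection of open hemispheres. If a first-order motion $y$ has $Q_\omega(y)\ge0$, then after subtracting a trivial first-order motion one of the following holds:*

(i) *$y$ vanishes at all code points on $\Gamma$.*

(ii) *There is a face $F$ such that $y$ is not identically zero on $\partial F$. Every $x_i\in\partial F$ with $y_i\ne0$ is a smooth point of $\partial F$, and $y_i$ is an inward normal there.*

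*Proof.* We use the Maxwell–Cremona correspondence. Assign a vector $v_F$ to each face, so that on crossing the arc $ij$ the vector changes by $\pm\omega_{ij}\,x_i\times x_j$, directed towards the side being entered. By (2.1) the changes around a vertex cancel. As $S^2$ is simply connected, such an assignment exists.

The function that equals $\langle v_F,\cdot\rangle$ on the cone over $F$ is continuous and convex across every wall. Hence it is the support function of a polytope $K$. The faces correspond to the open normal cones at the vertices of $K$, which proves the first claim. The set $\Gamma$ is the union of the normal arcs of the edges of $K$. The arc of an edge of length $\ell$ is a straight chain of contacts, each with stress $\ell/\sin\theta$.

On such a chain $r_{ij}(y)=0$, so the component of $y$ along the chain is constant. Parametrize the chain by arc length $s\in[0,L]$. Interpolate $y$ by a function $Y$ that solves $Y''=-Y$ between consecutive code points. Integration by parts shows that the chain contributes
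$$\ell\int_0^L\big(\|Y\|^2-\|Y'\|^2\big)\,ds\tag{4.1}$$
to $Q_\omega(y)$.

*Case $\dim K=3$.* All chains have $L<\pi$. By Wirtinger's inequality, for given end values the unique maximizer of (4.1) solves $Y''=-Y$ on all of $[0,L]$. Therefore
$$0\le Q_\omega(y)\le\sum_{a,b}M_{ab}\langle y_a,y_b\rangle\le0,$$
where the last step is Lemma 4.4. Equality gives $y=Ax$ with $A$ skew-symmetric, first at the facet normals and then along the chains. This is (i).

*Case $\dim K=2$.* Now $\Gamma$ consists of at least three meridians between two antipodal code points. We may assume that one pole is at rest. Then the component of $y$ along each meridian vanishes, so the other pole is at rest too.

By Wirtinger's inequality with $L=\pi$, each term (4.1) is non-positive, and it vanishes only if $Y(s)=b\sin s$ for a fixed vector $b$. So each meridian rotates rigidly about the polar axis. If all angular speeds agree, we obtain (i). Otherwise two consecutive meridians approach each other. Bringing one of them to rest gives (ii) for the lune between them.

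*Case $\dim K=1$.* Now $\Gamma$ is a great circle $e^\perp$ carrying a regular polygon. After subtracting a rotation about $e$, we have $y_i=z_ie$ on $\Gamma$. Then $Q_\omega(y)$ is a positive multiple of $z^\top Cz$, where
$$(Cz)_i=z_{i-1}+z_{i+1}-2cz_i.$$
The eigenvalues of $C$ are $2\cos k\theta-2\cos\theta$. Exactly one is positive, and the kernel consists of the linear functions of $x_i$. Subtracting a linear function from $z$ amounts to subtracting a trivial first-order motion. So if $z$ is linear, we have (i). If $z$ is not linear, but becomes non-negative or non-positive after such a subtraction, we have (ii).

In the remaining case, Stiemke's lemma gives a strictly positive vector $\mu$ with $\sum\mu_ix_i=0$ and $\sum\mu_iz_i=0$. Take a convex polygon around the origin with normals $x_i$ and side lengths $\mu_i/\sin\theta$. Its support numbers $h_i>0$ satisfy $Ch=\mu$. Hence $h^\top Ch>0$ and $h^\top Cz=0$. As $z\notin\ker C$, this forces $z^\top Cz<0$, a contradiction. $\square$

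### 4.3. Tight codes and local optima

**Proposition 4.6.** *A tight code on $S^2$ is infinitesimally jammed.*

*Proof.* Suppose that $y$ is a first-order flex. By Theorem 3.1(ii), some stress $\omega\ne0$ has $Q_\omega(y)\ge0$. Apply Proposition 4.5. In case (i), choose a face $F$ that contains a point with $y_j\ne0$. In case (ii), take the face provided there. In both cases convexity of $F$ gives
$$\langle y_i,x_j\rangle\ge0\quad\text{for }x_i\in\partial F,\ x_j\in\overline F.\tag{4.2}$$

In case (ii) the face also contains a point with $y_j\neq0$. Indeed, take $x_i\in\partial F$ with $y_i\ne0$. Lemma 4.2 gives a contact with $\langle y_i,x_j\rangle>0$. Its arc enters $F$, so $x_j\in\overline F$. Since $r_{ij}(y)\le0$, we have $\langle y_j,x_i\rangle<0$. Thus $y_j\ne0$, and $x_j\notin\partial F$ by (4.2).

Now set $y$ to zero outside $F$. Points of $F$ have contacts only in $\overline F$, so by (4.2) the result is a non-zero first-order motion. This contradicts Lemma 4.3. $\square$

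*Proof of Theorem 4.1.* For $c>0$ this is Proposition 4.6.

Let $c<0$. Theorem 3.1(ii) with $y=0$ shows that a stress $\omega\ne0$ exists. At a vertex of its support, (2.1) is a linear dependence with positive coefficients. Every code point occurs in it, since a missing point would have negative inner product with every term. It follows that all pairs are contacts, and $X$ is the regular tetrahedron.

Let $c=0$. The neighbors of each $x_i$ positively span $x_i^\perp$, since otherwise $x_i$ could move on its own. So the only possible non-neighbor is $-x_i$, and $X$ is the regular octahedron.

For both solids the constant function is a stress, so first-order motions preserve all edge lengths. They are trivial by Dehn's theorem that simplicial convex polyhedra are first-order rigid. $\square$

**Corollary 4.7.** *A locally optimal code on $S^2$ with $\theta<\pi/2$ contains an infinitesimally jammed subcode with the same minimal angle. If this subcode has $k$ points, it has at least $2k-2$ contacts.*

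*Proof.* Choose an open neighborhood of $X$ in which $\theta$ is maximal. Among the tuples reachable by motions within it, let $X'$ have the fewest contacts. The points of $X'$ that have contacts form a tight code, which is infinitesimally jammed by Proposition 4.6. It therefore moves rigidly on the way back to $X$.

Its functionals $r_{ij}$ positively span the dual of the space of tangent families modulo trivial ones. This space has dimension $2k-3$, so there are at least $2k-2$ of them. $\square$

## 5. Case study: a jammed code in dimension 19

### 5.1. The code

We write binary words of length 16 as vectors in $\{\pm1\}^{16}$ and use two classical facts [2, 12].

- The Nordstrom–Robinson code has 256 words. It is a union of eight cross-polytopes, and words in different cross-polytopes have Hamming distance 6 or 10.
- The extended Hamming code has 2048 words and minimal distance 4, and each word has 140 others at distance 4. It is a disjoint union of eight translates of the Nordstrom–Robinson code.

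Let $P=\sqrt2\,\{\pm1\}^3$ be the vertex set of a cube. Assign four different translates to its four diagonals, and write $Z_p=Z_{-p}$ for the translate at $p\in P$. Define
$$X=\{(z,p)\mid p\in P,\ z\in Z_p\}\subset\mathbb R^{16}\oplus\mathbb R^3.$$
All 2048 points have squared norm 22. The minimal squared distance is 24, so $c=5/11$. There are three kinds of contacts between $(z,p)$ and $(z',q)$:

| Kind | Cube vertices | Hamming distance of $z,z'$ |
|---|---|---|
| I | $q=p$ | 6 |
| II | $q$ adjacent to $p$ | 4 |
| III | $q=-p$ | 0 |

**Theorem 5.1.** *The code $X$ spans $\mathbb R^{19}$ and is jammed, but it is not infinitesimally jammed.*

### 5.2. The layers

**Lemma 5.2.** *Let $\xi\colon Z_p\to\mathbb R^{16}$ satisfy $\langle\xi(z)-\xi(z'),z-z'\rangle=0$ for all words at distance 6. Then $\xi(z)=Az+b$ with $A$ skew-symmetric.*

*Proof.* Normalize the words. They are then the vectors $\pm z$, where $z$ runs through eight orthonormal bases $F$ with mutual inner products $\pm\frac14$. With $\rho(z)=\langle\xi(z),z\rangle$, the hypothesis reads
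$$\langle\xi(z),z'\rangle+\langle z,\xi(z')\rangle=\rho(z)+\rho(z')\quad\text{if }\langle z,z'\rangle=\tfrac14.\tag{5.1}$$
By central symmetry we can treat odd and even $\xi$ separately.

Let $\xi$ be odd. On $\pm F$, the map $z\mapsto\xi(z)-4\rho(z)z$ is given by a matrix $A_F$. By (5.1), $A_F=-A_{F'}^\top$ for $F\ne F'$. So all $A_F$ equal one skew-symmetric matrix $A$. Then $0=\langle Az,z\rangle=-3\rho(z)$, and hence $\xi(z)=Az$.

Let $\xi$ be even. For $z\in F$, $z'\in F'\neq F$ and $\sigma=4\langle z,z'\rangle$, equation (5.1) for the pair $z,\sigma z'$ is
$$\sigma\langle\xi(z),z'\rangle+\langle z,\xi(z')\rangle=\rho(z)+\sigma\rho(z').\tag{5.2}$$
Set $b_F=\sum_{z\in F}\rho(z)z$ and $s_F=\sum_{z\in F}\xi(z)$. Summing (5.2) over $z'\in F'$ gives $12b_F=s_{F'}-4b_{F'}$. So all $b_F$ equal one vector $b$. After subtracting $b$ from $\xi$, we have $\rho=0$ and all $s_F=0$.

Consider the tensor
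$$T=\sum_z\big(\xi(z)\otimes z\otimes z+z\otimes\xi(z)\otimes z+z\otimes z\otimes\xi(z)\big),$$
where the sum runs over all 128 basis vectors. Then
$$\tfrac13\|T\|^2=\sum_{z,z'}\Big(\langle z,z'\rangle^2\langle\xi(z),\xi(z')\rangle+2\langle z,z'\rangle\langle\xi(z),z'\rangle\langle z,\xi(z')\rangle\Big).$$
Pairs from the same basis contribute $\sum_z\|\xi(z)\|^2$. For different bases the first terms sum to zero, since $s_F=0$. By (5.2), the second term is $-\frac12\langle\xi(z),z'\rangle^2$. Altogether
$$0\le\tfrac13\|T\|^2=\big(1-\tfrac72\big)\sum_z\|\xi(z)\|^2,$$
so $\xi=0$. $\square$

**Lemma 5.3.** *For adjacent $p,q$, join the words of $Z_p$ and $Z_q$ at distance 4. Every word $z$ has 20 neighbors, which span $\mathbb R^{16}$ and sum to $10z$. The resulting bipartite graph is connected.*

*Proof.* The words at distance 4 from $z$ in a given translate differ from $z$ on 4-sets that pairwise share at most one position. There are thus at most $\binom{16}2/\binom42=20$ of them. The seven other translates contain 140 such words, so equality holds. The 4-sets therefore form an affine plane of order 4. Each position lies on five of its lines, and its incidence matrix has rank 16. This proves the claims about the neighbors.

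Each line meets 16 others and misses 3. So 320 paths of length two lead from $z$ to words at distance 6, and 60 lead to words at distance 8. A 6-set holds at most four triples that pairwise share at most one point, and an 8-set holds at most two such quadruples. Hence these paths reach at least 80 words at distance 6 and at least 30 words at distance 8.

The latter are all words of the cross-polytope of $z$ other than $\pm z$. So each cross-polytope lies within one component. The former meet at least five further cross-polytopes. Every component thus contains at least six of the eight cross-polytopes of $Z_p$, and there is only one component. $\square$

### 5.3. Flexes and a blocking stress

*Proof of Theorem 5.1.* Spanning is clear. The neighbors of $(z,p)$ of kinds I, II and III sum to
$$(28z,112p),\qquad(30z,20p),\qquad(z,-p),$$
respectively. So weights $(\alpha,\beta,\gamma)$ on the three kinds form a stress if $84\alpha=10\beta+2\gamma$. The stress $(1,8,2)$ shows that every first-order motion has $r_{ij}=0$ on all contacts.

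Write a first-order motion as $y(z,p)=(\xi_p(z),v_p(z))$. By Lemma 5.2, $\xi_p(z)=A_pz+b_p$ with $A_p$ skew-symmetric. For adjacent $p,q$ set
$$f_{pq}(z)=\langle b_q,z\rangle+\langle v_p(z),q\rangle.$$
The contacts of kind II give
$$\langle(A_p-A_q)z,z'\rangle+f_{pq}(z)+f_{qp}(z')=0.$$
The first term vanishes on averaging over the neighbors of either word. So the function equal to $f_{pq}$ on $Z_p$ and to $-f_{qp}$ on $Z_q$ is harmonic on the graph of Lemma 5.3. It is therefore constant. Since the neighbors span, it follows that $A_p=A_q$. Call the common matrix $A$.

The three cube neighbors of $p$ sum to $p$, and tangency says $\langle b_p,z\rangle+\langle v_p(z),p\rangle=0$. Hence
$$\sum_qf_{pq}(z)=\Big\langle\sum_qb_q-b_p,\;z\Big\rangle.$$
The left side is constant on $Z_p$, so $\sum_qb_q=b_p$. The eigenfunctions of the cube graph for the eigenvalue 1 are the linear functions. Thus $b_p=Cp$ for a matrix $C$.

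Subtract the trivial first-order motion $(z,p)\mapsto(Az+Cp,-C^\top z)$. Now $\xi=0$. Moreover, $v_p$ is constant, because its inner products with the three neighbors of $p$ are. Up to trivial ones, the first-order motions of $X$ are therefore exactly
$$y(z,p)=(0,v_p),$$
where $v_p\perp p$ and $v$ preserves the edge lengths of the cube to first order. Contacts of kind III impose no further condition.

The twist $v_p=p_3\,(e_3\times p)$ turns the top and bottom of the cube in opposite directions. It is a first-order flex, so $X$ is not infinitesimally jammed.

Finally, consider the stress $\omega=(1,0,42)$. It is a sum of four stresses, one over each diagonal $\pm p$. Over this diagonal, $y$ is the sum of a linear function of the point and the constant $(0,m_p)$, where $m_p=\frac12(v_p+v_{-p})$. The linear part does not affect the form, so the diagonal contributes a positive multiple of $(1-c)\|m_p\|^2$.

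Hence $Q_\omega(y)>0$ unless $v_{-p}=-v_p$ for all $p$. In that case $v$ preserves all six edges of an inscribed tetrahedron to first order, and so it is trivial. Thus $\omega$ blocks every first-order flex, and $X$ is jammed by Theorem 3.1(i). $\square$

## 6. The complexity of certifying jamming

**Theorem 6.1.** *Let $V\subseteq\mathbb R^k$ be the zero set of finitely many integer polynomials that vanish at $0$. For every sufficiently large power of two $n$, there is a kissing configuration $X$ spanning $\mathbb R^n$ whose space of feasible tuples modulo rotations has, at $X$, a germ homeomorphic to $(V,0)$. Its coordinates lie in a number field independent of $V$, and one such $X$ can be computed in polynomial time.*

We first encode $V$ by orthogonality conditions in $\mathbb R^3$. We then insert these into a code obtained from a quadruple system, as in Construction A of Leech and Sloane [10].

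### 6.1. Frame systems

A *frame system* has finitely many unknown positively oriented orthonormal frames $(f_0,f_1,f_2)$ of $\mathbb R^3$, indexed modulo 3, and a distinguished solution. Its constraints are *links* $f_i\perp f'_j$ between different frames and *anchors* $f_i\perp e_m$.

It is *sparse* if the constraints at each frame are divided into three groups, so that each axis occurs at most once per group and all links to the same other frame lie in one group.

**Lemma 6.2.** *There is a sparse frame system whose germ of solutions is homeomorphic to $(V,0)$. It has polynomial size, and its distinguished frames come from a finite set independent of $V$.*

*Proof.* This is a version of von Staudt's classical construction. With auxiliary variables, all vanishing at the origin, we reduce to equations $s+t=u$, $st=u$ and $s=t$.

First take the unknowns to be lines through the origin of $\mathbb R^3$, with orthogonality constraints. Anchors fix $e_1,e_2,e_3$. Joins and meets in the projective plane are cross products, and each is imposed by two constraints. From an unknown $(\alpha,\beta,1)$ near $(1,1,1)$, joins and meets construct $(q_1\alpha,q_2\beta,q_3)$ for any fixed rational $q\ne0$. The constraints
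$$(\alpha,0,1)\perp(-\alpha,0,1),\qquad(0,\beta,1)\perp(0,-\beta,1)$$
force $\alpha=\beta=1$ locally. So rational points and lines are available as constants.

Represent a variable $t$ by the affine point $(t,0)$. Parallel projections produce $(t,1)$ and $(0,t)$ and can be reversed. The parallel through $(s,1)$ to the line joining $(0,1)$ and $(t,0)$ meets the first axis in $(s+t,0)$. The parallel through $(s,0)$ to the line joining $(1,0)$ and $(0,t)$ meets the second axis in $(0,st)$. Equality is an incidence with a vertical line. None of these steps degenerates at $s=t=0$.

Next, extend each line $f_0$ to a frame and add an anchor $f_1\perp e_m$, where $e_m$ is not parallel to the distinguished $f_0$. Locally this determines the frame from the line.

Finally, replace each frame by a path of copies, one for each of its constraints. Join consecutive copies by the three links $f_i\perp f'_{i+1}$. By the inverse function theorem, these force $f'=f$ locally. The resulting system is sparse. $\square$

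### 6.2. The code

**Cells.** Give each frame eight points $a_0,a_1,a_2,b_0,b_1,b_2,l_0,l_1$ of its own. We define triples $S$, called *cells*, each of which carries an axis $u_S$ of its frame.

The 18 *core cells* $\{a_i,b_j,l_k\}$ carry $f_{i+j+k}$.

Number the groups by $t\in\mathbb Z/3$. If an axis occurs in a constraint of group $t$, take the unique $(i,j)$ with $j-i=t$ for which this axis is $f_{i+j+2}$. Add a *port* $\{a_i,b_j,*\}$ that carries it. The third point is chosen as follows.

- The two ports of a link are $\{a_i,b_j,a'_{i'}\}$ and $\{a'_{i'},b'_{j'},a_i\}$.
- For an anchor to $e_m$, the point $*$ is new. We call $\{a_i,*,m\}$ an *anchor triple*, where $J=\{1,2,3\}$ is a set of three further points.

Two cells share a pair only if they carry different axes of one frame or are the two ports of a link. In any solution they then carry orthogonal vectors.

**Blocks.** A *partial quadruple system* is a family of 4-sets, called *blocks*, that covers each triple at most once. It is a *Steiner system* if it covers every triple. To *close* an uncovered triple is to add a block consisting of it and a new point.

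Let $\Sigma$ consist of $J$ and the points of the cells. Starting without blocks, proceed as follows.

1. Close each cell $S$, calling the new point $p_S$. Close each triple in $\Sigma$ that meets $J$, except for the anchor triples.
2. For each cell $S$, form a *guard* $G_S$ from two points of $S$, the point $p_S$ and a new point $p'_S$. Close the three triples of $G_S$ that contain $p_S'$. The guard itself is not a block.
3. Let $\mathcal D$ be the set of blocks so far and $\Sigma^+$ the set of points so far. Close all uncovered triples in $\Sigma^+$.
4. Embed the result in a Steiner system on $n>2|\Sigma^+|+2$ points (Appendix A). Delete $\mathcal D$, and call the set of remaining blocks $\mathcal B$.

Every block of $\mathcal B$ has a point outside $\Sigma^+$. Every triple with a point outside $\Sigma^+$ is covered by $\mathcal B$.

**Vectors.** Index the coordinates of $\mathbb R^n$ by the points, and let the frames live in $\mathbb R^J$. For a choice $g$ of frames, $X(g)$ consists of the following vectors of length 2:
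$$\pm2e_i,\qquad\sum_{i\in B}\pm e_i\quad(B\in\mathcal B\text{ or a guard}),\qquad\sum_{i\in S}\pm e_i\pm u_S\quad(S\text{ a cell}).$$
Thus each block of $\mathcal B$, each guard and each cell contributes the vertices of a 4-cube.

The largest inner product between the cubes of two cells is $|S\cap S'|+|\langle u_S,u_{S'}\rangle|$. Between a cell and a block or guard it is $|S\cap B|+\sum_{m\in B\cap J}|\langle u_S,e_m\rangle|$. By step 1, this can exceed 2 only if $B$ contains an anchor triple of $S$, and then it equals $2+|\langle u_S,e_m\rangle|$. All other inner products are at most 2. Consequently,
$$X(g)\text{ is a kissing configuration}\iff g\text{ solves the frame system}.\tag{6.1}$$
Let $X=X(g_0)$, where $g_0$ is the distinguished solution.

### 6.3. The deformation space

The rotations of the tuples $X(g)$, for arbitrary frames $g$, form a smooth manifold $\mathcal M$ near $X$. Let $E'$ consist of the following contacts, all of which persist on $\mathcal M$:

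(a) the edges of all 4-cubes;

(b) the contacts between the vectors $\pm2e_i$ and the cubes of $\mathcal B$;

(c) the contacts between two cubes whose index sets share a pair, provided that they are both blocks or guards, or cells of the same frame, or a cell and a block or guard disjoint from $J$.

Each of these lies in the support of a stress on $E'$. For (a) and (b), use constant weights for one cube at a time. For (c), put weight 1 on the contacts between the two cubes, and weight 2 on their edges in the two shared directions. So a tangent $y$ with $r_{ij}(y)\le0$ on $E'$ has $r_{ij}(y)=0$ on $E'$. We fix such a $y$.

**Lemma 6.3.** *After subtracting a trivial first-order motion, $y$ vanishes outside the cubes of the cells and takes values in $\mathbb R^J$ on them.*

*Proof.* Write $y(\pm2e_i)=2(\pm A+C)e_i$, where $A$ and $C$ have zero diagonal. For $x$ in the cube of $B\in\mathcal B$ and $i\in B$, contact (b) gives
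$$x_i\,y(x)_i+\langle x,(x_iA+C)e_i\rangle=0.\tag{6.2}$$
Sum over $i\in B$, use $y(x)\perp x$, and vary the signs of $x$. Since every pair lies in a block, $A$ is skew-symmetric. Moreover, $\sum_{i\in B}C_{di}=0$ for all $d\in B$.

Fix $d$, and take $i\notin\Sigma^+\cup\{d\}$. The blocks through $d$ and $i$ partition the other points. Summing over them shows that $C_{di}$ does not depend on this $i$. As $n>2|\Sigma^+|+2$, every pair lies in a block whose other two points are outside $\Sigma^+$. This gives $C_{di}=0$, first for $i\notin\Sigma^+$ and then for all $i$. Subtract $x\mapsto Ax$. By (6.2), now $y(x)_i=0$ for $i\in B$.

Next let $B=\{r,i,j,k\}$ with $r\notin\Sigma^+$, and let $d\notin B$. There is a block $\{r,k,d,d'\}\in\mathcal B$. If $x'$ lies in its cube and agrees with $x$ at $r$ and $k$, then
$$x'_d\,y(x)_d+x'_{d'}\,y(x)_{d'}+x_i\,y(x')_i+x_j\,y(x')_j=0.$$
Multiply by $x'_d$ and average over $x'_d,x'_{d'}$. We see that $y(x)_d$ changes sign when both $x_i$ and $x_j$ do. The same holds for the pairs $jk$ and $ik$. These three sign changes compose to the identity, so $y(x)_d=0$. Hence $y$ vanishes on the cubes of $\mathcal B$.

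Now let $x$ belong to a guard or a cell. Suppose that it has contacts of type (c) with a cube on which $y$ vanishes, whose index set is $R\cup\{d,d'\}$ with $R$ the shared pair. Then
$$y(x)_d=y(x)_{d'}=0,\qquad\sum_{i\in R}x_i\,y(x)_i=0.$$
Every pair $R$ of the guard or cell lies in a block of $\mathcal B$ disjoint from $J$. So the coordinates of $y(x)$ within the guard or cell vanish. It remains to find a suitable pair for every other relevant coordinate $d$.

For a guard $G_S$, use $R=\{p_S,p_S'\}$. This fails only if $d$ closes a triple of $G_S$. Such a $d$ lies in just one block of $\mathcal D$, so another pair works. Hence $y$ vanishes on the cubes of the guards.

For a cell $S$ and $d=p_S$, use $G_S$. For any other $d\notin S\cup J$, a pair $R\subset S$ fails only if $R\cup\{d\}$ lies in a block of $\mathcal D$ or in the block of an anchor triple. If $d\in\Sigma$ and all three pairs fail, then all triples in $S\cup\{d\}$ are cells. This would give four orthonormal vectors in $\mathbb R^3$. If $d\notin\Sigma$, then at most one of the blocks in question contains $d$ and two points of $\Sigma$. It does not contain $S$, so again some pair works. $\square$

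**Lemma 6.4.** *The family $y$ lies in $T_X\mathcal M$.*

*Proof.* Normalize $y$ as in Lemma 6.3. For a sign vector $x$ on $S$ and $\varepsilon=\pm1$, write $y(x+\varepsilon u_S)=\varepsilon\,w_S(x,\varepsilon)$. Then $w_S\perp u_S$. If two cells of one frame share a pair on which $x$ and $x'$ agree, then
$$\langle w_S(x,\varepsilon),u_{S'}\rangle+\langle u_S,w_{S'}(x',\varepsilon')\rangle=0.\tag{6.3}$$
Every cell has a pair that lies in three cells of its frame. So $w_S$ does not depend on $\varepsilon$.

Fix a frame, and fix signs for all points. By (6.3), three cells through a common pair satisfy $w_S=\rho\times u_S$ for a common vector $\rho$. For fixed $k$, call these vectors $\rho_i$ for the pair $\{a_i,l_k\}$ and $\rho'_j$ for the pair $\{b_j,l_k\}$. Then $\rho_i-\rho'_j$ is parallel to $f_{i+j+k}$. So the $f_m$-components of $\rho_i$ and $\rho'_j$ agree whenever $i+j+k\ne m$. These pairs $(i,j)$ form a 6-cycle, and hence all six vectors coincide.

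Equation (6.3) for the pairs $\{a_i,b_j\}$ shows that $k=0$ and $k=1$ give the same vector $\rho$, and that the ports follow it as well.

Each point is avoided by two core cells with different axes, and these determine $\rho$. So $\rho$ does not depend on the signs. Thus $y$ comes from one infinitesimal rotation per frame. $\square$

*Proof of Theorem 6.1.* By Lemmas 3.2 and 6.4, every feasible tuple near $X$ is a rotation of some $X(g)$ with $g$ near $g_0$. The vectors $\pm2e_i$ determine the rotation, and the cells then determine $g$. Now apply (6.1) and Lemma 6.2. For the least $n$ allowed in step 4 and Appendix A, all steps take polynomial time. $\square$

**Corollary 6.5.** *Deciding whether a spanning kissing configuration over a suitable fixed real number field is jammed is $\forall\mathbb R$-hard, and in particular coNP-hard. Here the dimension is part of the input.*

*Proof.* For homogeneous equations, the code of Theorem 6.1 is jammed if and only if they have no non-zero real solution. Deciding whether a homogeneous integer system has such a solution is $\exists\mathbb R$-complete [14]. For coNP-hardness alone, encode the partition problem by $t_1^2=\dots=t_k^2$ and $\sum a_it_i=0$. $\square$

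## 7. Conclusion

### 7.1. Main results

For spanning codes on $S^2$, linear programming decides jamming. In $\mathbb R^{19}$ the first-order test misses a jammed code, which a single stress certifies at second order. When the dimension is unbounded, jamming is at least as hard to decide as whether a real zero of a polynomial system is isolated.

### 7.2. Intermediate dimensions

Our results do not locate the first dimension in which the two notions differ. The argument of Section 4 uses that a stress on $S^2$ defines a convex polytope, and that its support separates the sphere. The second property already fails on $S^3$.

**Question 7.1.** What is the least $n$ for which some jammed code spanning $\mathbb R^n$ is not infinitesimally jammed? We know that $4\le n\le19$.

## Appendix A. Embedding partial quadruple systems

Ganter [8] proved that every finite partial quadruple system embeds in a finite Steiner system. We need a polynomial bound.

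**Lemma A.1.** *A partial quadruple system on $p\ge4$ points embeds in a Steiner system on $n=2^r$ points whenever $n>p^5$. The embedding can be computed in time polynomial in $n$.*

*Proof.* Greedily identify the points with vectors of $\mathbb F_2^r$, any six or fewer of which are linearly independent. The 4-sets with sum zero form a Steiner system on $\mathbb F_2^r$.

Let $D$ be a prescribed block, and let $\delta\neq0$ be its sum. The four pairs $\{s,s+\delta\}$ with $s\in D$ have 16 transversals. Eight of these have sum $0$, and the other eight, including $D$, have sum $\delta$. Both halves cover the same 32 triples exactly once. So we may replace the first half by the second.

Each removed block contains a point $s+\delta$, which is the sum of three points of $D$. By independence, this point determines the triple and therefore $D$. Hence the replacements for different prescribed blocks remove disjoint sets of blocks, and they can all be made at once. $\square$
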